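\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Why Memoryless Algorithmic Collusion Fails:\\ One Holds, the Other Learns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short, self-contained proof of the theorem of Xu and Zhao that the Nash state is the only stochastically stable state of memoryless Q-learning in Bertrand-style games. Greedy play never raises the sum of a player's Q-values net of the largest one. A player who does not explore can therefore be held at one action. Her opponent then faces a single-agent problem, and learns to undercut that action unless it is the Nash action. The proof uses no order on absorbing states and no spanning trees. It covers rounded updates as well, and shows that the stationary probability of all other states is at most of the order of the exploration rate.
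\end{abstract}

\section{Introduction}

Pricing algorithms that learn by trial and error often end up above competitive prices in simulations, even when they have no memory with which to punish a rival.\footnote{See \cite{asker} and \cite{banchio} for algorithms without memory, and \cite{calvano} for algorithms with memory.} Whether this survives continued exploration is a question about a Markov chain on Q-values. For Bertrand-style games, \citet[Theorem~1]{xz} show that it does not: as exploration becomes rare, the stationary distribution concentrates on a single state, at which both players choose the Nash action.

Their proof follows the price war that an exploration sets off. The war need not lower prices, since both players may rebound to higher actions. They therefore characterize the recurrent classes, rank them by a three-tier partial order, prove its transitivity, show case by case that one mutation leads down the order, and finish with a spanning-tree argument.

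This paper proves the theorem without following the price war. We attach one number to each player, her \term{reserve}: the sum of her Q-values minus the largest. Greedy play cannot raise the reserve, and lowers it whenever the action played is overtaken. Let only player~2 explore, and run the process until it enters a set of mutually accessible states that it cannot leave. There player~1's reserve is constant, so she can repeat one action forever. Player~2 now learns against a fixed opponent. If that action could be profitably undercut, he would find out, and play could not keep returning to a symmetric profile. So it is the Nash action, and his Q-values approach their Nash levels.

We allow the same games, updating rules, random tie-breaking and perturbations as \cite{xz}. One argument yields both their Theorem~1 and its version for rounded updates, their Theorem~3.\footnote{For rounded updates both papers require a sufficiently fine grid. Appendix~\ref{app:discrete} compares the two requirements, including one constant that depends on how their fixed-point formula is read.} It also dispenses with their monotone-entry assumption and with the ranking of the symmetric payoffs. No earlier result is invoked beyond elementary facts about finite Markov chains.

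\paragraph{Related literature.}
The long-run analysis of Q-learning under rare exploration began with the Prisoner's Dilemma \citep{waltman,dolgopolov}. The closest work is \cite{xz}, whose proof is the only one we know for many actions and discounting.\footnote{They announce a companion paper on Cournot and logit competition, which they describe as requiring a more elaborate analysis. We have not seen it.} Two ideas that we use are theirs: only one player needs to explore, and a greedy action loses value before it is abandoned (their Observation~1; they credit a related lemma to \citealp{dolgopolov}). The reserve sums these losses over all actions.

In a study of the Prisoner's Dilemma with memory, \citet[Lemma~2]{lxz} show that a player who does not experiment keeps her greedy action along any closed path. They have two actions and a fixed tie priority, and they also pass to closed classes under restricted experiments. With two actions, the reserve is the lower Q-value that they track. Our contribution is the potential for any number of actions, the treatment of random ties, and the resulting reduction of the theorem to single-agent learning. The last part of that reduction is the usual contraction argument for Q-learning \citep{watkins,tsitsiklis}.

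On the methodological side, stochastic stability is due to \cite{foster} and is usually computed with trees \citep{young}. We need only the principle that long-run states lie in sets closed under single mutations. It goes back to \cite{noldeke} and \cite{samuelson}; see also \cite{ellison} and \citet[Lemma~1]{lxz}. We include a direct proof.

\section{Model}

Two players repeat a symmetric game with actions $A=\{1,\dots,K\}$, $K\ge2$. Action $a$ earns $u(a,b)$ against action $b$.

\begin{ass}[Bertrand-style Games]\label{ass:game}
There is a number $\underline u$ such that:
\begin{enumerate}
\item $\underline u<u(1,1)<\dots<u(K,K)$;
\item $u(a,b)=\underline u$ whenever $a>b$;
\item each $a>1$ admits some $b<a$ with $u(b,a)>u(a,a)$;
\item $u(a,b)$ is nondecreasing in $b$.
\end{enumerate}
\end{ass}

The Nash equilibrium is $(1,1)$. Given a discount factor $\delta\in[0,1)$, write
\[
v:=\frac{u(1,1)}{1-\delta},\qquad w:=\underline u+\delta v .
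\]
Player $i$ keeps a vector $\mathbf Q_i=(Q_i^a)_{a\in A}$, and the \term{state} is $s=(\mathbf Q_1,\mathbf Q_2)$. Her \term{greedy actions} are the maximizers of $Q_i^a$.

\paragraph{Updating rule.}
Suppose a player chooses $a$ and earns $x$. Only $q:=Q^a$ is revised, and its new value $q^+$ is a function of her own vector and the profile played. With $m:=\max_{c\ne a}Q^c$, the Q-learning target is $x+\delta\max\{q,m\}$. As a function of $q$, the target has the unique \term{fixed point}
\begin{equation}\label{eq:F}
F=x+\delta\max\Bigl\{m,\frac{x}{1-\delta}\Bigr\}\ \ge\ \frac{x}{1-\delta}.
\end{equation}
Updates approach $F$ up to a rounding tolerance $r\ge0$. The two players may use different rules.

\begin{ass}[Updating]\label{ass:update}
If $q>F+r$, then $F-r\le q^+<q$. If $q<F-r$, then $q<q^+\le F+r$. If $|q-F|\le r$, then $|q^+-F|\le r$.
\end{ass}

\begin{ass}[Finite Precision]\label{ass:precision}
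The state space $\mathcal S$ is finite and closed under updating, and $Q_i^1\ge v-r$ on $\mathcal S$ for both players. Moreover,
\[
u(1,1)-\underline u>(2+\delta)r,
\qquad
\max_{b}u(b,a)-u(a,a)>(2-\delta)r\quad\text{for all }a>1.
\]
\end{ass}

The lower bound on $Q_i^1$ is part of the state space in \cite{xz}; it reflects that action~1 always earns at least $u(1,1)$. The displayed inequalities follow from Assumption~\ref{ass:game} when $r$ is small.

We call updating \term{exact} if, whenever $F\in\{v,w\}$, iterating the update with the player's other values fixed reaches $F$ in finitely many steps and stays there. This is automatic when $r=0$. The setting of Theorem~1 of \cite{xz} is exact, both in the idealized form of their main text and in the discrete form of their appendix (see Appendix~\ref{app:discrete}).

\section{Learning Dynamics and Long-Run Behavior}

A \term{move} consists of playing a profile at a state and updating. Each non-greedy action in the profile is a \term{mutation}, and a move without mutations is \term{greedy}. Given a family of moves, a \term{class} is a nonempty set of states that these moves cannot leave and within which they lead from any state to any other. We use two immediate facts throughout. Every nonempty set that the moves cannot leave contains a class. A quantity that the moves never increase is constant on each class.

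\subsection{Unperturbed Dynamics}

Without exploration, exactly the greedy moves have positive probability. Their classes are the \term{recurrent classes}, and the members of these classes are the \term{recurrent states}. All we need to know about them is the following.

\begin{proposition}\label{prp:recurrent}
Each recurrent class is a cycle, possibly of length one, on which a single profile $(a,a)$ is the only greedy profile. Throughout the cycle, each $Q_i^a$ is within $r$ of its fixed point \eqref{eq:F} for $x=u(a,a)$.
\end{proposition}

\subsection{Perturbed Dynamics}

Let $c(s,s')$ be the least number of mutations in a move from $s$ to $s'$.

\begin{ass}[Exploration]\label{ass:explore}
As $\varepsilon\to0$, the transition probability $P_\varepsilon(s,s')$ is of exact order $\varepsilon^{c(s,s')}$. It is zero if no move leads from $s$ to $s'$.
\end{ass}

The $\varepsilon$-greedy policy is the leading example. Let $\mu_\varepsilon$ be any stationary distribution of $P_\varepsilon$. A state $s$ is \term{stochastically stable} if $\lim_{\varepsilon\to0}\mu_\varepsilon(s)>0$.

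The \term{Nash state} $s^{NE}$ has $Q_i^1=v$ and $Q_i^b=w$ for both players and all $b>1$. The \term{Nash neighborhood} $S^{NE}$ consists of the states with
\[
|Q_i^1-v|\le r,\qquad |Q_i^b-w|\le(1+\delta)r\qquad\text{for }i=1,2\text{ and all }b>1 .
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:game}--\ref{ass:explore}, $\mu_\varepsilon(S^{NE})=1-O(\varepsilon)$. If updating is exact, then $\mu_\varepsilon$ is unique for small $\varepsilon$ and $\mu_\varepsilon(s^{NE})=1-O(\varepsilon)$. In that case $s^{NE}$ is the unique stochastically stable state.
\end{theorem}

\paragraph{Proof Sketch.}
When mutations are rare, play has time to reach a recurrent state between one mutation and the next. Accordingly, call a move \term{first-order} if it is greedy, or if it starts at a recurrent state and has one mutation. Call the classes of these moves \term{first-order classes}. The theorem combines a general fact about perturbed chains with a statement about Q-learning that involves no probability.

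\begin{lemma}\label{lem:flow}
$\mu_\varepsilon(s)=O(\varepsilon)$ unless $s$ is recurrent and belongs to a first-order class.
\end{lemma}

\begin{proposition}\label{prp:nash}
Every recurrent state in a first-order class belongs to $S^{NE}$. If updating is exact, it equals $s^{NE}$.
\end{proposition}

The next section introduces the tool behind both propositions. Complete proofs are in Appendix~\ref{app:proofs}.

\section{The Reserve}

\subsection{Construction of the Reserve}

\begin{definition}
Player $i$'s \term{reserve} is $W_i:=\min_{a\in A}\sum_{c\ne a}Q_i^c$.
\end{definition}

\begin{lemma}\label{lem:reserve}
If player $i$ plays a greedy action $a$, then $W_i$ does not increase. It is unchanged if and only if $a$ is still greedy after the update.
\end{lemma}

\begin{proof}
The minimum defining $W_i$ is attained exactly at the greedy actions, and playing $a$ does not change $\sum_{c\ne a}Q_i^c$.
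\end{proof}

\subsection{Interpretation of the Reserve}

Lemma~\ref{lem:reserve} holds whatever the payoffs are and whatever the opponent does. Each time a player's greedy action is overtaken, she spends some of her reserve, and only her own exploration can replenish it. A player who never explores is therefore overtaken only finitely often.

This is why the rounds of undercutting and rebound need not be examined. We start the analysis after player~1 has been overtaken for the last time. From then on she can hold one action while player~2 tries all of his. The price of the shortcut is that the constant in $O(\varepsilon)$ is not explicit, so the argument does not address the long delays documented by \cite{xz}.

\begin{thebibliography}{99}

\bibitem[Asker et~al.(2024)]{asker}
Asker, J., C. Fershtman, and A. Pakes (2024). The impact of artificial intelligence design on pricing. \emph{Journal of Economics \& Management Strategy} 33, 276--304.

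\bibitem[Banchio and Mantegazza(2023)]{banchio}
Banchio, M. and G. Mantegazza (2023). Artificial intelligence and spontaneous collusion. arXiv:2202.05946.

\bibitem[Calvano et~al.(2020)]{calvano}
Calvano, E., G. Calzolari, V. Denicol\`o, and S. Pastorello (2020). Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review} 110, 3267--3297.

\bibitem[Dolgopolov(2024)]{dolgopolov}
Dolgopolov, A. (2024). Reinforcement learning in a prisoner's dilemma. \emph{Games and Economic Behavior} 144, 84--103.

\bibitem[Ellison(2000)]{ellison}
Ellison, G. (2000). Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. \emph{Review of Economic Studies} 67, 17--45.

\bibitem[Foster and Young(1990)]{foster}
Foster, D. and H. P. Young (1990). Stochastic evolutionary game dynamics. \emph{Theoretical Population Biology} 38, 219--232.

\bibitem[Liu et~al.(2026)]{lxz}
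Liu, H., Z. Xu, and W. Zhao (2026). Memory-based algorithmic collusion. arXiv:2612.18408.

\bibitem[N\"oldeke and Samuelson(1993)]{noldeke}
N\"oldeke, G. and L. Samuelson (1993). An evolutionary analysis of backward and forward induction. \emph{Games and Economic Behavior} 5, 425--454.

\bibitem[Samuelson(1994)]{samuelson}
Samuelson, L. (1994). Stochastic stability in games with alternative best replies. \emph{Journal of Economic Theory} 64, 35--65.

\bibitem[Tsitsiklis(1994)]{tsitsiklis}
Tsitsiklis, J. N. (1994). Asynchronous stochastic approximation and Q-learning. \emph{Machine Learning} 16, 185--202.

\bibitem[Waltman and Kaymak(2007)]{waltman}
Waltman, L. and U. Kaymak (2007). A theoretical analysis of cooperative behavior in multi-agent Q-learning. \emph{IEEE International Symposium on Approximate Dynamic Programming and Reinforcement Learning}, 84--91.

\bibitem[Watkins and Dayan(1992)]{watkins}
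Watkins, C. and P. Dayan (1992). Q-learning. \emph{Machine Learning} 8, 279--292.

\bibitem[Xu and Zhao(2026)]{xz}
Xu, Z. and W. Zhao (2026). Memoryless algorithmic collusion: Sure to fail, slow to fall. arXiv:2409.01147, version of August 8, 2026. First circulated in 2024 as ``On mechanism underlying algorithmic collusion.''

\bibitem[Young(1993)]{young}
Young, H. P. (1993). The evolution of conventions. \emph{Econometrica} 61, 57--84.

\end{thebibliography}

\appendix

\section{The Updating Rule of Xu and Zhao}\label{app:discrete}

This appendix matches our assumptions with those of \cite{xz}. The proofs do not rely on it.

\paragraph{Idealized updates.}
Their main text requires $q$ to move strictly toward the target without passing it, and to stay put if it equals the target. The target is a nondecreasing contraction in $q$ with fixed point $F$. It therefore lies between $q$ and $F$, and equals $q$ only if $q=F$. Thus Assumptions~\ref{ass:update} and~\ref{ass:precision} hold with $r=0$, and updating is exact.

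\paragraph{Discrete updates.}
Their Appendix~A works on a grid of mesh $\eta$ with a band of radius $C\eta$, and includes standard Q-learning with rounding. Its contraction and absorption conditions imply Assumption~\ref{ass:update} with $r=C\eta$, and its state space has $Q_i^1\ge v-r$. Our $S^{NE}$ is the neighborhood in their Theorem~3. For Theorem~1 they add that $v$ and $w$, among other values, are grid points, and that fixed points on the grid are reached exactly. These conditions give exactness.

\paragraph{The grid constant.}
Their fineness condition contains our first inequality, and has $2(1-\delta)r$ where our second has $(2-\delta)r$. The reason is that their proofs take $F=x/(1-\delta)$ whenever the action played is greedy, although \eqref{eq:F}, which is also their formula, gives this only for $m\le x/(1-\delta)$. With \eqref{eq:F} read literally, we need the larger constant.

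Under their convention, our proof works with their constant. The convention lowers $F$, only for greedy actions, and never below $x/(1-\delta)$. All upper and lower bounds on $F$ used below therefore remain valid, and the fixed points in Step~5 are unchanged. The right side of \eqref{eq:squeeze} becomes $u(a,a)/(1-\delta)+r$, so Step~3, the only place where the constant is used, reaches its contradiction once $u(b,a)-u(a,a)>2(1-\delta)r$.

\section{Proofs of the Theoretical Results}\label{app:proofs}

Assumption~\ref{ass:precision} gives $v-r>\underline u/(1-\delta)$ and $w+(1+\delta)r<v-r$. An action $b$ played against a lower action earns $\underline u$ and has $m\ge Q^1\ge v-r$, so its fixed point is $F=\underline u+\delta m$.

\subsection{Unperturbed Dynamics}

\begin{lemma}\label{lem:update}
\begin{enumerate}
\item\label{it:track} Suppose that a Q-value is updated infinitely often along a path, and that eventually all these updates have $F\in[f,g]$, where $f$ or $g$ may be infinite. Then the value eventually stays in $[f-r,g+r]$.
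\item\label{it:lose} A greedy action played against a lower action strictly loses value. Hence an asymmetric profile that is repeated forever cannot remain greedy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Assumption~\ref{ass:update}, such an update keeps a value in $[f-r,g+r]$ if it is already there. Otherwise it moves the value strictly toward this interval, without crossing to the other side. There are only finitely many values.

(ii) Here $q\ge m\ge v-r$ and $F\le\underline u+\delta q$, so $q-F\ge u(1,1)-\underline u-(1-\delta)r>r$. Thus $q^+<q$, and this cannot go on forever in a finite state space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:recurrent}]
By Lemma~\ref{lem:reserve}, both reserves are constant on a recurrent class, so any greedy profile remains greedy when it is repeated. By Lemma~\ref{lem:update}\ref{it:lose}, all greedy profiles are symmetric. The greedy profiles at a state form a product set, so there is only one, say $(a,a)$. It remains greedy when played, so the class is a cycle under $(a,a)$. The other Q-values, and hence both fixed points, are constant on this cycle. Apply Lemma~\ref{lem:update}\ref{it:track} to the path that runs around it forever.
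\end{proof}

\subsection{Perturbed Dynamics and Stochastic Stability}

\begin{proof}[Proof of Proposition~\ref{prp:nash}]
Fix a first-order class $Z$.

\emph{Step 1: player 1 can hold one action.}
Let $X\subseteq Z$ be a class for those first-order moves in which player~1 does not mutate. By Lemma~\ref{lem:reserve}, $W_1$ is constant on $X$, so any greedy action she plays in these moves stays greedy. Let $a$ be the lowest action that is greedy for her somewhere in $X$, and let $X_a$ be the set of states of $X$ at which it is greedy. First-order moves in which she plays $a$ cannot leave $X_a$.

\emph{Step 2: from any state of $X_a$, greedy moves in which she plays $a$ reach a recurrent state.}
These moves lead to one of their own classes, $R\subseteq X_a$. On $R$, $W_2$ is constant too. So if $b$ is greedy for player~2 at a state of $R$, the profile $(a,b)$ remains greedy when repeated, and Lemma~\ref{lem:update}\ref{it:lose} gives $b=a$. Suppose player~1 had another greedy action $c$ at a state of $R$. Then $c>a$, so the greedy move $(c,a)$ would push $Q_1^c$ below $Q_1^a$, contrary to Step~1. Thus $(a,a)$ is the only greedy profile on $R$, and $R$ is a recurrent class.

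\emph{Step 3: $a=1$.}
By Steps 1 and 2, there is an infinite first-order path in $X_a$ on which player~1 always plays $a$, recurrent states occur infinitely often, and player~2 tries all his actions in rotation at those states. In this step and the next, ``eventually'' refers to this path.

Suppose $a>1$, and choose $b$ with $u(b,a)>u(a,a)+(2-\delta)r$. By \eqref{eq:F} and Lemma~\ref{lem:update}\ref{it:track}, eventually $Q_2^b\ge u(b,a)/(1-\delta)-r$. At a later recurrent state, with $m=\max_{c\ne a}Q_2^c$, Proposition~\ref{prp:recurrent} gives
\begin{equation}\label{eq:squeeze}
\frac{u(b,a)}{1-\delta}-r\ \le\ m\ <\ Q_2^a\ \le\ u(a,a)+\delta\max\Bigl\{m,\frac{u(a,a)}{1-\delta}\Bigr\}+r .
\end{equation}
The first inequality implies $(1-\delta)m>u(a,a)+r$. The right side is then $u(a,a)+\delta m+r<m$, a contradiction.

\emph{Step 4: the path enters $L:=\{s:Q_2^b\le w+(1+\delta)r\text{ for all }b>1\}$.}
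Let $H$ be the larger of $v$ and $\limsup\max_{b>1}Q_2^b$. Since $\mathcal S$ is finite, eventually $Q_2^b\le H$ for all $b>1$. Player~2's action~1 then has $F\le u(1,1)+\delta H\le H$, so eventually $Q_2^1\le H+r$ by Lemma~\ref{lem:update}\ref{it:track}. Each $b>1$ then has $F\le\underline u+\delta(H+r)$, so eventually
\[
Q_2^b\le\underline u+\delta H+(1+\delta)r .
\]
This bound is strictly below $H$, because $(1-\delta)H\ge u(1,1)>\underline u+(1+\delta)r$. Hence $H=v$, and the bound equals $w+(1+\delta)r$.

\emph{Step 5: the Q-values on $Z$.}
On $L$ we have $Q_2^b<v-r\le Q_2^1$ for all $b>1$. A first-order move from $L$, with either player allowed to mutate, can therefore change $Q_2^b$ only if player~2 mutates to $b$ at a recurrent state. By Proposition~\ref{prp:recurrent}, at such a state player~1 plays $1$ and $|Q_2^1-v|\le r$. The mutation thus has
\[
F=\underline u+\delta Q_2^1\in[w-\delta r,\ w+\delta r].
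\]
By Assumption~\ref{ass:update}, no first-order move leaves $L$, so $Z\subseteq L$ by Step~4. Likewise, no first-order move in $Z$ takes $Q_2^b$ out of $J:=[w-(1+\delta)r,\,w+(1+\delta)r]$. Repeating the mutation at successive recurrent states brings $Q_2^b$ into $J$, by Lemma~\ref{lem:update}\ref{it:track}. Since $Z$ is a class, $Q_2^b\in J$ throughout $Z$.

If updating is exact, then $Q_2^1=v$ on every recurrent cycle in $Z$. Successive mutations to $b$ are then iterates of one update, with $F=w$ and the other values fixed, and the same argument applies with $J=\{w\}$.

Exchanging the players in Steps 1--5 gives the same conclusions for player~1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For $B\subseteq\mathcal S$, let $\varphi(B):=\sum_{s\in B,\,s'\notin B}\mu_\varepsilon(s)P_\varepsilon(s,s')$ be the flow out of $B$. By stationarity, it equals the flow into $B$. Suppose a path with at most $k$ mutations leads from $s\notin B$ to $B$. Applying $\mu_\varepsilon(s'')\ge\mu_\varepsilon(s')P_\varepsilon(s',s'')$ along the path, up to the move that first enters $B$, gives
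\begin{equation}\label{eq:flow}
\varepsilon^k\mu_\varepsilon(s)=O(\varphi(B)).
\end{equation}

First let $B$ be the set of recurrent states. Leaving it takes a mutation, so $\varphi(B)=O(\varepsilon)$. By \eqref{eq:flow} with $k=0$, every non-recurrent state has probability $O(\varepsilon)$.

Next let $U$ be the union of the first-order classes. A move that leaves $U$ has two mutations, or has one and starts at a non-recurrent state. Hence $\varphi(U)=O(\varepsilon^2)$. For $s\notin U$, we prove $\mu_\varepsilon(s)=O(\varepsilon)$ by induction on the least number $n(s)$ of mutations on a first-order path from $s$ to $U$.

If $n(s)\le1$, use \eqref{eq:flow} with $B=U$ and $k=1$. Otherwise, let $R$ be the recurrent class in which a minimizing path makes its second mutation. The states of $R$ lie outside $U$ and have smaller $n$. So $s\notin R$, and $\mu_\varepsilon(R)=O(\varepsilon)$ by induction. Leaving $R$ takes a mutation, so $\varphi(R)=O(\varepsilon^2)$. Now use \eqref{eq:flow} with $B=R$ and $k=1$.
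\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both estimates follow from Lemma~\ref{lem:flow} and Proposition~\ref{prp:nash}. From any state, first-order moves reach a first-order class and then a recurrent state in it. Under exact updating, that state is $s^{NE}$. For small $\varepsilon$, $s^{NE}$ is therefore accessible from every state under $P_\varepsilon$, and the stationary distribution is unique.
\end{proof}

\end{document}
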